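# Group Fairness in Peer Review without Submission Caps

Claude

*Autonomous unpublished manuscript*

## Abstract

A reviewing assignment is in the core if no community of authors would be better off running its own conference. Aziz, Micha and Shah showed that the core is nonempty when every paper has one author and nobody submits more papers than her own reviews pay for. We study the problem without these restrictions, allowing arbitrary co-authorship, numbers of submissions, reviewer capacities and conflicts of interest.

Given any valid assignment, we show that there is an assignment in the exact core that is at least as good for every paper and exceeds capacities by a factor of $O(\log 2d)$, where $d$ is the largest number of authors of a paper. A polynomial-time algorithm achieves this with an additional factor of $O(\log n)$, for $n$ participants. Some overload is necessary: without it, the best approximation to the core can be as bad as $\Omega(n^{1/8})$. For single-author papers and a common capacity of at least two, we show that a logarithmic approximation exists with no overload, although the exact core can be empty.

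## 1 Introduction

A large conference pools the reviewing effort of many communities, and an algorithm decides who reviews what. The usual algorithms maximize the total similarity score (Charlin and Zemel, 2013) or the score of the worst-served paper (Stelmakh et al., 2021). Neither objective stops a community from being served so poorly that it would do better by leaving.

Aziz, Micha and Shah (2023) proposed to rule this out by asking for an assignment in the *core*. Their algorithm, CoBRA, finds one under three assumptions. Every paper has one author. Everybody reviews up to $k_a$ papers. Nobody submits more than $\lfloor k_a/k_p\rfloor$ papers, where $k_p$ is the number of reviews per paper. For $k_a=6$ and $k_p=3$, this allows two submissions per person.

They identify these assumptions as the obstacles to deployment. They ask whether the core can be reached, at least approximately, in every instance that has a valid assignment, and whether this is possible without a large loss in welfare. We address both questions. The answers depend on whether reviewer capacities may be exceeded.

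### 1.1 Our Contribution

Our model places no restriction on authorship, numbers of submissions, capacities or conflicts. Some authors may not review at all. We assume only that a valid assignment $R^0$ exists. It may be, for example, the output of the conference's current algorithm.

In Section 3, we prove our main result: there is an assignment in the **exact core** that gives **every paper at least its score in $R^0$** and exceeds each capacity by a factor of $O(\log 2d)$. The factor does not depend on the size of the conference or on how many papers anyone submits. Our algorithm DeBRA finds such an assignment in expected polynomial time, with factor $O(\log 2d\cdot\log 2n)$.

In Section 4, we return to the model of Aziz et al. and remove the submission cap, with **no overload**. Suppose that $k_a\ge2$ and that the papers of each author need at most $D$ reviews. If no author needs more than about a quarter of the total capacity, a valid assignment in the $O(1+\log_{k_a}D)$-core exists.

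In Section 5, we show that relaxations are needed in both results. With unequal capacities, or with co-authors, every valid assignment can be a factor of $\Omega(n^{1/8})$ away from the core. In the setting of Section 4, the exact core can be empty.

### 1.2 Related Work

CoBRA builds on the top trading cycles algorithm of Shapley and Scarf (1974). When agents trade several goods, the core can be empty even for additively separable preferences (Konishi et al., 2001). Existence is known for some dichotomous preferences (Echenique et al., 2024) and for binary assignment valuations (Csáji and Nguyen, 2026). Our lower bound shows that with general scores not even a constant approximation survives. Its tension between one valuable review and many minor ones resembles the integrality gap of Bansal and Sviridenko (2006).

Restoring stability by rounding a solution of Scarf's lemma and adding supply is due to Nguyen and Vohra (2018). Related near-feasibility results concern preferences that are close to substitutes (Nguyen and Vohra, 2024), small endowments (Jantschgi et al., 2025) and kidney exchange (Csáji and Nguyen, 2026). In our problem, bundles and endowments are arbitrarily large, and co-authors consume reviews jointly.

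Joint consumption links peer review to the core for public goods (Foley, 1970; Fain et al., 2018; Becker et al., 2026), where budgets are fixed in advance. DeBRA borrows two ideas from that literature: answering a random deviation with a scaled copy of itself (Cheng et al., 2020), and satisfying a constant fraction of the agents in each round (Jiang et al., 2020). Our new difficulty is that an agent's budget is the value of her own reviews, which changes from round to round.

Our rounding combines knapsack-cover truncation (Carr et al., 2000; Kolliopoulos and Young, 2005), iterated rounding (Beck and Fiala, 1981; Lau et al., 2011), sorted grouping (Shmoys and Tardos, 1993) and the local lemma for sparse programs (Srinivasan, 2006).

## 2 Model

There is a set $N=[n]$ of agents and a set $P$ of $m$ papers. Each paper has between $1$ and $d$ authors in $N$, and $P_i$ is the set of papers of agent $i$. Agent $j$ has an integer capacity $c_j\ge0$. Each paper needs $k=k_p\ge1$ reviews.

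**Assignment.** A *review* is a pair $e=(q,j)\in P\times N$. The set $E$ of admissible reviews excludes self-reviews and any other conflicts of interest. Let $E_j$ be the set of reviews written by $j$, and $E^i$ the set of reviews of papers in $P_i$. For a vector $y$ and a set $Y$, write $y(Y)=\sum_{e\in Y}y_e$.

An *assignment* is a set $R\subseteq E$ with exactly $k$ reviews of every paper. It is *$\beta$-valid* if $|R\cap E_j|\le\beta c_j$ for all $j$, and *valid* if it is $1$-valid. Every assignment contains $km$ reviews, so overload redistributes work without adding to it.

**Preferences.** Each review has a rational similarity score $s_e\ge0$. For $X\subseteq E$, the *score of a paper* is the sum of the $k$ highest scores among its reviews in $X$, or of all of them if there are fewer. The utility $u_i(X)$ is the total score of the papers in $P_i$. On assignments, these are the additive utilities that Aziz et al. use in their experiments.

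**Core.** A *deviation* $(S,Y)$ consists of a nonempty coalition $S\subseteq N$ and a set $Y\subseteq E$ such that:

- only members of $S$ write reviews in $Y$, and each $j\in S$ writes at most $c_j$;
- each paper reviewed in $Y$ receives exactly $k$ reviews and has all its authors in $S$.

**Definition 1 (Core).** For $\alpha\ge1$, a deviation $(S,Y)$ *$\alpha$-blocks* $R$ if $u_i(Y)>\alpha\,u_i(R)$ for every $i\in S$. An assignment is in the *$\alpha$-core* if no deviation $\alpha$-blocks it. The *core* is the $1$-core.

Deviating coalitions always have their original capacities. The proofs in Section 3 use only the first condition on deviations, so they also cover coalitions that withdraw a paper without the consent of all its authors.

## 3 DeBRA: An Algorithm for Debt-Based Reviewer Assignment

Throughout this section, fix a valid assignment $R^0$. We may assume that $c_j\le m$ for all $j$.

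**Techniques and key challenges.** Without the cap, an agent's capacity can run out before her papers are served, and the argument behind top trading cycles fails. A fractional solution is still available, but the exact core tolerates no loss in rounding. Extra capacity does not obviously compensate for that loss, because each paper still holds only $k$ reviews.

We therefore split each utility into a part that rounding cannot affect and a remainder of *gains*. Extra capacity does multiply the gains. The next lemma records the outcome as a system of personal prices $\varphi_i$. Anything that agent $i$ would prefer costs her at least $1$, while the fractional input is cheap.

**Lemma 1 (Scale-and-Round).** *There is an integer $L=O(\log 2d)$ with the following property. Given $x\in\mathbb Q_{\ge0}^E$ with $x(E_j)\le c_j$ for all $j$, and an integer $K\ge L$, one can compute in expected polynomial time an assignment $X$ and vectors $\varphi_i\in[0,1]^E$ such that:*

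*(a) $X$ is $7(K+1)$-valid and gives every paper at least its score in $R^0$;*

*(b) for all $i$ and all $Y\subseteq E$, if $u_i(Y)>u_i(X)$ then $\varphi_i(Y)\ge1$;*

*(c) for all $i$, $\sum_e x_e\varphi_i(e)\le L/K$.*

*Each $\varphi_i(e)$ has bit length polynomial in the size of the instance, independently of $x$. The lemma also holds with $L=2d+1$ and the load bound $|X\cap E_j|\le(K+1)c_j+1$.*

The proof is in Appendix A.

### 3.1 Description of DeBRA

Every agent starts with a debt of $1$. In each round, the algorithm sets prices for the reviewers and selects an assignment that satisfies agents holding at least half of the total debt. Their debts are cancelled. Every agent then incurs a new debt equal to the price of her own capacity.

Let $K=32L$, $C=\sum_jc_j$ and $T=\lceil64C\ln(2m)\rceil$.

**Algorithm 1: DeBRA**

1. Set $W\gets\emptyset$ and $b_i\gets1$ for all $i$.
2. While $B:=\sum_ib_i\ge1$, perform the following round.
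   1. Set $w_e\gets1$ for all $e\in E$.
   2. For $\tau=1,\dots,T$:
      - set $x^\tau_e\gets c_jw_e/w(E_j)$ for all $j$ and $e\in E_j$;
      - obtain $X^\tau$ and $(\varphi_i^\tau)_i$ from Lemma 1 applied to $x^\tau$ and $K$;
      - set $G^\tau(e)\gets\sum_ib_i\varphi_i^\tau(e)/B$ and $w_e\gets w_e(1+G^\tau(e)/2)$.
   3. Set $p_j\gets\frac{2B}{T}\max_{e\in E_j}\sum_\tau G^\tau(e)$, or $0$ if $E_j=\emptyset$.
   4. Let $t_i$ be the $\lceil T/2\rceil$-th smallest of $u_i(X^1),\dots,u_i(X^T)$.
   5. Choose $\tau^*$ to maximize the total debt of $Z=\{i:u_i(X^{\tau^*})\ge t_i\}$, and set $W\gets W\cup X^{\tau^*}$.
   6. Set $b_i\gets0$ for $i\in Z$. Then set $b_i\gets b_i+c_ip_i$ for all $i$.
3. Return the $k$ best reviews of each paper in $W$.

### 3.2 Main Results

We begin with existence, for which we use the following form of Scarf's lemma.

**Scarf's lemma** (Scarf, 1967; Aharoni and Fleiner, 2003). *Consider a finite family of nonempty subsets of $N$, with repetitions allowed, in which each agent strictly ranks the sets that contain her. There are rational weights $\lambda\ge0$ on the sets such that:*

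- *each agent lies in sets of total weight at most $1$;*
- *every set $S$ has a member $i$ for whom the sets that she ranks at least as high as $S$ have total weight exactly $1$.*

**Theorem 1.** *There is an $O(\log2d)$-valid assignment in the core that gives every paper at least its score in $R^0$. There is also such an assignment in which each agent $j$ writes at most $(2d+3)c_j+1$ reviews.*

*Proof.* Apply Scarf's lemma with one copy of $S$ for each deviation $(S,Y)$. Agent $i$ ranks deviations by $u_i(Y)$, breaking ties arbitrarily. Let $x=\sum_{(S,Y)}\lambda_{S,Y}\mathbf 1_Y$. Agent $j$ writes reviews only in deviations that contain her, so $x(E_j)\le c_j$.

Apply either version of Lemma 1 with $K=L+1$. The resulting assignment $X$ has the claimed loads and scores.

Suppose that $(S,Y)$ blocks $X$. For some $i\in S$, deviations $(S',Y')$ of total weight $1$ satisfy $u_i(Y')\ge u_i(Y)>u_i(X)$. By (b), each of them has $\varphi_i(Y')\ge1$. Hence $\sum_ex_e\varphi_i(e)\ge1>L/K$, which contradicts (c). ∎

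**Theorem 2.** *DeBRA runs in expected polynomial time. It returns an $O(\log2d\cdot\log2n)$-valid assignment in the core that gives every paper at least its score in $R^0$.*

*Proof.* We first show that each round reduces the total debt by a quarter.

Fix $j$ with $E_j\neq\emptyset$, and let $\mu^\tau$ be the distribution on $E_j$ proportional to the weights at step $\tau$. We use the standard analysis of multiplicative weights (Arora et al., 2012). Since $\exp(g/4)\le1+g/2\le\exp(g/2)$ for $g\in[0,1]$, the final weights satisfy, for every $e\in E_j$,
$$\exp\Big(\tfrac14\sum_\tau G^\tau(e)\Big)\le w_e\le w(E_j)\le m\exp\Big(\tfrac12\sum_\tau\mu^\tau\cdot G^\tau\Big).$$
Take logarithms, multiply by $4c_j$ and sum over $j$. Property (c) gives $x^\tau\cdot G^\tau\le L/K$, so
$$\sum_jc_j\max_{e\in E_j}\sum_\tau G^\tau(e)\le\frac{2TL}{K}+4C\ln m\le\frac T8.$$
The new debts therefore total $\sum_jc_jp_j\le B/4$.

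Each agent has $u_i(X^\tau)\ge t_i$ for at least half of the indices $\tau$. By averaging, $Z$ holds debt at least $B/2$. Thus the total debt falls to at most $3B/4$, and there are at most $\log_{4/3}n+1$ rounds.

The bounds on loads and scores now follow from (a). Each round multiplies the common denominator of the debts by a number of polynomial length, and each weight is a product of at most $T$ numbers of polynomial length. So the expected running time is polynomial.

It remains to show that the output $R$ is in the core. In each round, define
$$\pi_i(e)=\frac{2b_i}{T}\sum_\tau\varphi_i^\tau(e),$$
using the debts at the start of the round. Then $\sum_i\pi_i(e)\le p_j$ for every $e\in E_j$. Let $\bar\pi_i$ and $\bar p_j$ be the sums of $\pi_i$ and $p_j$ over all rounds.

Suppose that $(S,Y)$ blocks $R$, and let $i\in S$. In any round with $i\in Z$, we have $u_i(Y)>u_i(R)=u_i(W)\ge t_i$. So $u_i(Y)>u_i(X^\tau)$ for at least half of the indices $\tau$, and (b) gives $\pi_i(Y)\ge b_i$.

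Consequently, $\bar\pi_i(Y)$ is at least the total debt of $i$ that was ever cancelled. She incurred $1+c_i\bar p_i$ in total and ends with debt below $1$, so $\bar\pi_i(Y)>c_i\bar p_i$. Summing over $S$ gives
$$\sum_{i\in S}c_i\bar p_i<\sum_{i\in S}\bar\pi_i(Y)\le\sum_{j\in S}|Y\cap E_j|\,\bar p_j\le\sum_{j\in S}c_j\bar p_j,$$
a contradiction. ∎

Taking $R^0$ to be optimal for utilitarian or egalitarian welfare, both theorems achieve at least the best such welfare of any valid assignment.

## 4 Approximating the Core without Overload

We now consider the model of Aziz et al. without the cap. Each paper has one author, there are no conflicts other than self-review, and all agents have capacity $c=k_a$. Let $D=k\max_i|P_i|$. The cap is the assumption that $D\le c$.

**Theorem 3.** *Suppose that $c\ge2$, $km\le nc$ and $D\le(n/4-3k)c$. Let $H=\max\{3,\log_cD\}$. Then there is a valid assignment in the $96H$-core.*

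The condition $km\le nc$ is necessary for validity. Some bound on $D$ is also needed. If $k=1$ and one author needs every review that the others can write, then two other agents who value only each other block for every $\alpha$.

We use the following rounding lemma, proved in Appendix B.

**Lemma 2.** *Let $z$ assign values in $[0,1]$ to the edges of a bipartite multigraph, and let $z(v)$ be the total at vertex $v$. Let $a_1,\dots,a_n$ be nonnegative vectors on the edges, with each edge in the support of at most $d$ of them. Call a vertex* protected *if it is on the left side, or if none of its edges is in the support of any $a_i$. In polynomial time, one can find an edge set $X$ with $\{e:z_e=1\}\subseteq X\subseteq\operatorname{supp}z$ such that:*

*(i) each protected vertex $v$ has degree $\lfloor z(v)\rfloor$ or $\lceil z(v)\rceil$;*

*(ii) every other vertex $v$ has degree less than $z(v)+2$;*

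*(iii) $a_i(X)\ge a_i\cdot z-2d\max_ea_i(e)$ for all $i$.*

*Proof of Theorem 3.* Let $\delta=1/H$. Given positive prices $p$, a review by $j$ costs $p(e)=p_j$, and agent $i$ has income $b_i=cp_i$.

The idea is to let each agent buy both her best single review and a small share of her best bundle. Step 1 shows that a single review never requires her whole income, which leaves room for the second purchase.

**Step 1: Every deviation has a member who buys only cheap reviews.** We claim that for all positive prices and every deviation $(S,Y)$, some $i\in S$ satisfies, with $Y_i=Y\cap E^i$,
$$\max_{e\in Y_i}p(e)\le(1-\delta)b_i\qquad\text{and}\qquad p(Y_i)<3b_i.\tag{1}$$

Define $\eta$ by $c^{-\eta}=1-\delta$. Since $c\ge2$ and $\delta\le1/3$, we have $0<\eta<1$. Put $\gamma=1/(1-\eta)$. The sets $Y_i$ are disjoint, so
$$\sum_{i\in S}\sum_{e\in Y_i}p(e)^\gamma\le c\sum_{j\in S}p_j^\gamma.$$
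Hence some $i\in S$ has $\sum_{e\in Y_i}(p(e)/p_i)^\gamma\le c$. Each ratio $p(e)/p_i$ is then at most $c^{1-\eta}=(1-\delta)c$. Since $|Y_i|\le D\le c^H$, Hölder's inequality gives
$$p(Y_i)/p_i\le c^{1-\eta}D^\eta\le c\,(1-1/H)^{-(H-1)}<3c.$$
This proves (1).

**Step 2: A market.** Define two quantities for each agent $i$.

- Let $v_i(p)$ be the highest score of a review in $E^i$ costing less than $(1-\delta/2)b_i$, or $0$ if there is none.
- Let $V_i(p)$ be the maximum of $u_i(Y)$ over sets $Y\subseteq E^i$ that have at most $k$ reviews per paper, cost less than $3b_i$ in total, and contain only reviews costing less than $(1-3\delta/4)b_i$.

Both are maxima over finite sets defined by strict inequalities, so both are lower semicontinuous in $p$.

Add an option $\bot$ of price and score zero. The *demand* of $i$ consists of all pairs $(x^i,z^i)$ with the following properties.

- The vector $x^i$ is a probability distribution on $E^i\cup\{\bot\}$. It is supported on options of score at least $v_i(p)$ and price at most $(1-\delta/2)b_i$.
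- The vector $z^i\in[0,1]^{E^i}$ has mass at most $k$ on each paper. It is supported on reviews of price at most $(1-3\delta/4)b_i$. Its total price is at most $\delta b_i/4$, and its total score is at least $\delta V_i(p)/12$.

The demand is nonempty: take an option attaining $v_i(p)$, together with $\delta/12$ times a set attaining $V_i(p)$. It is convex, and it has a closed graph by lower semicontinuity. Agent $i$ spends at most $(1-\delta/4)b_i$.

Let $y_j$ be the total mass of reviews demanded from $j$. Let each price maximize $p_j(y_j-c)$ over $[1,5n/\delta]$. Kakutani's theorem gives prices and demands that are consistent with each other.

Every reviewer in $J=\{j:p_j>1\}$ has $y_j\ge c$, so
$$c\sum_{j\in J}p_j\le\sum_jp_jy_j\le(1-\delta/4)\,c\Big(n+\sum_{j\in J}p_j\Big).$$
Thus $\sum_{j\in J}p_j\le4n/\delta$. No price is at its upper bound, and therefore $y_j\le c$ for all $j$. Fix these prices, and write $v_i$ and $V_i$ for the corresponding values.

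**Step 3: Rounding.** Form a bipartite multigraph with the reviewers and $\bot$ on the left. On the right, place one vertex for each agent $i$, carrying the edges in the support of $x^i$. Also place one vertex for each paper, carrying its edges in the support of its author's $z^i$.

Let $a_i$ be the vector of scores on the edges of $z^i$. Its entries are at most $v_i$, by the price bound on these reviews.

Apply Lemma 2 with $d=1$, and let $W$ be the set of selected reviews. Every reviewer writes at most $c$ of them. Agent $i$ receives an option of score at least $v_i$. From $z^i$, she also receives reviews of total score at least $\delta V_i/12-2v_i$, with at most $k+1$ on any paper. Hence
$$u_i(W)\ge v_i\qquad\text{and}\qquad2u_i(W)\ge\delta V_i/12-2v_i,$$
which together give $u_i(W)\ge\delta V_i/48$.

Keep only the $k$ best reviews of each paper. Then keep only the better half of each agent's remaining reviews, rounding up. The resulting set $X$ satisfies
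$$u_i(X)\ge\delta V_i/96\qquad\text{and}\qquad|X|\le(nc+n)/2\le3nc/4.$$
In any deviation, the member given by (1) has $u_i(Y)\le V_i\le96H\,u_i(X)$. So every assignment containing $X$ is in the $96H$-core.

**Step 4: Completion.** Let $R\supseteq X$ be a largest set of admissible reviews with at most $k$ per paper and at most $c$ per reviewer. Suppose that some paper $q$ has fewer than $k$ reviews. Since $km\le nc$, some agent $j$ has spare capacity.

Let $Q$ consist of the author and the current reviewers of $q$, so $|Q|\le k$. By maximality, every agent outside $Q$ is fully loaded. Thus $|R|\ge(n-k)c$.

Among the reviews in $R$:

- at most $3nc/4$ belong to $X$;
- at most $kc$ are written by members of $Q$;
- fewer than $kc$ concern papers that $j$ reviews;
- at most $D$ concern papers that $j$ authored.

These total less than $(n-k)c$, so some $(q',j')\in R$ is of none of the four kinds. Replacing it by $(q,j')$ and $(q',j)$ gives a larger set with the same properties, a contradiction. Hence $R$ is a valid assignment. ∎

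## 5 Limits of Valid Assignments

**Theorem 4.** *The following hold with $k=1$, single-author papers and no conflicts other than self-review.*

*(a) For every integer $\alpha\ge1$, there is an instance with $n=O(\alpha^8)$ agents in which valid assignments exist, but none is in the $\alpha$-core.*

*(b) There is an instance with $c=2$ that satisfies the hypotheses of Theorem 3 and has no valid assignment in the core.*

*Proof.* Both parts use many copies of one gadget, together with agents called *donors*. In a deviation, the gadget can supply many reviews to a prolific author. In a stable assignment, it can spare only a few.

We use the following parameters.

| | $c$ | $\alpha$ | $r$ | $v$ | $\sigma_g$ for $g=1,\dots,4$ |
|---|---|---|---|---|---|
| (a) | $1$ | given | $6\alpha^2$ | $3\alpha r$ | $(2\alpha)^g$ |
| (b) | $2$ | $1$ | $8$ | $33$ | $1-3^{-g}$ |

**The gadget.** For $\ell\in[r]$, there is a group $I_\ell$ of *insiders* and a group $J_\ell$ of *partners*, each of size $r+\ell$. Each of these agents has capacity $c$ and submits $c$ papers. A review of *grade* $g$ has score $\sigma_g$, where $\sigma_0=0$.

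- For the papers of $I_\ell$, reviewers in $I_\ell$ have grade 1, those in $J_\ell$ have grade 2, donors have grade 3, and those in $J_{\ell-1}$ have grade 4.
- For the papers of $J_\ell$, reviewers in $I_{\ell+1}$ have grade 1 and those in $I_\ell$ have grade 2.

All these groups belong to the same gadget, and all other reviewers have grade 0.

The *level* of an insider or partner is the lowest grade among her $c$ reviews. If her level is below $g$, then $c$ reviews of grade $g$ give her more than $\alpha$ times her current utility. In (a), this holds because $\sigma_g>\alpha\sigma_{g-1}$. In (b), it holds because $2\sigma_g>\sigma_{g-1}+1$. Any two of these agents can deviate by reviewing all of each other's papers.

Each gadget also has one *heavy author* of capacity $c$. She has $c$ *main* papers, for which the heavy authors of other gadgets have score $v$. She also has $cr^2$ *minor* papers, for which the insiders of her gadget have score $1$.

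All unspecified scores are zero. We add agents of capacity $c$ with no papers, so that a valid assignment exists and, in (b), the hypotheses of Theorem 3 hold. In (a), one such agent per paper suffices.

Suppose that a valid assignment is in the $\alpha$-core. We derive three facts.

**Fact 1.** *The insiders of a gadget write at most $2rc$ reviews for its heavy author.*

For $\ell<r$, we have $|I_{\ell+1}|>|J_\ell|$, so some insider in $I_{\ell+1}$ has level below 4. She would block with any partner in $J_\ell$ of level 0. Hence all reviews received by $J_1,\dots,J_{r-1}$ come from insiders of the gadget. This leaves at most $c|I_r|=2rc$ reviews.

**Fact 2.** *If no insider of a gadget is reviewed by a donor, then at least $r^2$ of its insiders have level at most 2.*

First, at most one insider in each $I_\ell$ has level at most 1. If there is one, then every partner in $J_\ell$ has level 2, since otherwise the two would block. This uses all the capacity of $I_\ell$. So every such insider has level 0, and two of them would block.

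Let $y_\ell$ count the grade-4 reviews received by $I_\ell$, so $y_1=0$. By the previous paragraph, $I_\ell$ receives at least $c(r+\ell-1)-y_\ell$ reviews from $J_\ell$. The capacity of $J_\ell$ is $c(r+\ell)$, so $y_{\ell+1}\le y_\ell+c$. Therefore at most $\ell-1$ insiders in $I_\ell$ have level 4. None has level 3, so more than $r$ have level at most 2. Summing over $\ell$ proves the fact.

**Fact 3.** *The heavy authors together write at most $c$ reviews for agents who are not heavy authors.*

Suppose that some main paper of a heavy author is not reviewed by a heavy author. By Fact 1, her utility is at most $(c-1)v+2rc$, which is less than $cv/\alpha$ in both parts. Two such authors would block by reviewing each other's main papers. So all but one of the heavy authors receive $c$ reviews from heavy authors, which proves the fact.

**Part (a).** There are two donors, each with capacity $r^2$ and one paper, for which all heavy authors have score $1$. There are $2r^2+1$ gadgets, so $n=O(r^4)=O(\alpha^8)$.

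By Fact 3, one donor has utility zero. By counting, some gadget receives no donor review. Let $h$ be its heavy author, and choose $r^2$ of its insiders as in Fact 2.

Let $h$ review the donor's paper, let the donor review the chosen insiders, and let these insiders review the minor papers of $h$. The donor and the insiders improve by a factor greater than $\alpha$. So does $h$, because her current utility is at most $v+2r$ and $r^2>\alpha(v+2r)$. This deviation $\alpha$-blocks, a contradiction.

**Part (b).** Add layers $U_1,\dots,U_6$ with $|U_t|=4^t$. Each of these agents has capacity 2 and one paper. Heavy authors have score 1 for the papers of $U_1$, and members of $U_{t-1}$ have score 1 for the papers of $U_t$. The donors are the members of $U_6$. Use $2\cdot4^6+1$ gadgets, so that one of them receives no donor review. Let $h$ be its heavy author.

At least $2^t$ members of $U_t$ have utility zero. This follows from Fact 3 for $t=1$, and from $4^t-2\cdot4^{t-1}\ge2^t$ for $t\ge2$. Choose $2^t$ such agents in each layer, and $64=r^2$ insiders as in Fact 2.

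Let $h$ review the two chosen members of $U_1$. For $t<6$, let each chosen member of $U_t$ review two chosen members of $U_{t+1}$, so that each is reviewed once. Let each of the 64 chosen donors review both papers of a different chosen insider. Finally, let these insiders review the 128 minor papers of $h$.

The current utility of $h$ is at most $2v+4r=98<128$. Every other member also improves, so this deviation blocks, a contradiction. ∎

In part (a), each donor can be replaced by $r^2$ co-authors of capacity 1 who share her paper. The proof is unchanged. So with co-authors, the lower bound holds even when all agents have the same capacity.

## 6 Discussion

With bounded overload, the exact core can be reached under arbitrary co-authorship, numbers of submissions and conflicts, and no paper loses any score. With rigid capacities, no constant approximation is possible in general. In the uniform single-author model, a logarithmic approximation remains available.

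Our results have limitations. They use numerical scores shared by co-authors, whereas CoBRA needs only rankings. Theorems 1 and 3 rely on fixed-point arguments, and only Theorem 2 gives a polynomial-time algorithm. The constants are large, and we have not tested DeBRA on conference data.

Three questions remain open:

- Does a constant overload suffice for every $d$?
- Can the factor $\log n$ be removed from Theorem 2?
- Can the factor in Theorem 3 be made constant?

# Appendix

## A Proof of Lemma 1

**Scaling.** Give each review $e$ the mass $\min\{1,Kx_e+\mathbf 1[e\in R^0]\}$. Every paper has mass at least $k$. Sort its reviews by nonincreasing score and keep the first $k$ units of mass. Call the resulting vector $z$, and note that $z(E_j)\le(K+1)c_j$.

Let $\theta_q$ be the lowest score of a review of $q$ in the support of $z$. Reviews of $q$ with score above $\theta_q$ keep their full mass, and we divide them into two kinds.

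- Those with $z_e=1$ are *fixed*. They form the set $F_q$.
- Those with $z_e<1$ have *gain* $g_e=s_e-\theta_q$. They satisfy $z_e=Kx_e$.

Every review not of the second kind has gain zero. Define
$$h_i=\sum_{q\in P_i}\Big(k\theta_q+\sum_{e\in F_q}(s_e-\theta_q)\Big),\qquad g_i(Y)=g(Y\cap E^i).$$
Any set of at most $k$ reviews of $q$ has total score at most $k\theta_q$ plus the amounts by which its scores exceed $\theta_q$. Therefore
$$u_i(Y)\le h_i+g_i(Y)\qquad\text{for all }Y\subseteq E.\tag{2}$$

Call an assignment *tidy* if it lies in the support of $z$ and contains all fixed reviews. A tidy assignment satisfies (2) with equality. It also gives each paper $q$ at least its score in $R^0$. Indeed, it contains every review of $q$ in $R^0$ with score above $\theta_q$, and all its reviews of $q$ have score at least $\theta_q$.

**Reduction to covering.** Call agent $i$ *large* if the reviews in $E^i$ with positive gain have $z$-mass greater than $L$. For a large agent, choose $r_i>0$ such that
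$$a_i(e)=\min\{1,g_e/r_i\}\quad(e\in E^i),\qquad a_i(e)=0\quad(e\notin E^i)$$
satisfies $a_i\cdot z=L$. Such an $r_i$ exists by continuity, and it is found by solving a piecewise linear equation in $1/r_i$. For other agents, put $a_i=0$. Each review is in the support of at most $d$ of these vectors.

It suffices to find a tidy assignment $X$ that meets the load bound and has
$$a_i(X)\ge1\qquad\text{for every large agent }i.\tag{3}$$

To see this, note that (3) implies $g_i(X)\ge r_i$. For $e\in E^i$ with $g_e>0$, set $\varphi_i(e)=\min\{1,g_e/g_i(X)\}$, read as $1$ if $g_i(X)=0$. Set $\varphi_i(e)=0$ for all other reviews. These numbers are ratios of sums and differences of input scores, so they have polynomial length.

If $u_i(Y)>u_i(X)$, then (2) gives $g_i(Y)>g_i(X)$, and hence $\varphi_i(Y)\ge1$. This is (b).

For (c), observe that $K\sum_ex_e\varphi_i(e)=\varphi_i\cdot z$. If $i$ is large, then $\varphi_i\le a_i$, so this is at most $L$. Otherwise it is at most $L$ because $\varphi_i\le1$.

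**The version with $L=2d+1$.** Apply Lemma 2 to $z$, with papers on the left and reviewers on the right. The result is a tidy assignment with loads at most $(K+1)c_j+1$, and $a_i(X)\ge L-2d=1$ for every large agent.

**The version with $L=O(\log2d)$.** Let $M=2d$. Let $\ell$ be the least positive integer with $\exp(\ell-1)\ge M^2(d+1)\ell$, and let $L=3\ell+1$.

Apply Lemma 2 to the fractional parts of $Mz$, again with papers on the left. This gives integers $n_e\in\{\lfloor Mz_e\rfloor,\lceil Mz_e\rceil\}$ that sum to $Mk$ on each paper and satisfy
$$\sum_{e\in E_j}n_e<Mz(E_j)+2,\qquad\sum_ea_i(e)n_e\ge M(L-1)=3M\ell\quad\text{for large }i.$$

Make $n_e$ copies of each review with positive gain. Paper $q$ has at most $M(k-|F_q|)$ copies. List them so that copies of the same review are consecutive, and cut the list into $k-|F_q|$ *boxes* of $M$ positions, padding with blanks. Each review meets at most two boxes.

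Independently pick one uniformly random position in each box. Let $\Gamma$ be the set of reviews with a picked copy. We define two kinds of bad events.

- For each large agent $i$, sort the copies of reviews in $E^i$ by nonincreasing $a_i$. Cut them into groups of size $M\ell$, with the last group possibly smaller. A full group is *bad* if none of its copies is picked. If it has $m_b$ copies in box $b$, this has probability $\prod_b(1-m_b/M)\le\exp(-\ell)$.
- For each reviewer $j$, cut the copies of reviews in $E_j$ into groups of size $M\ell$ in the same way, in any order. A group is *bad* if at least $4\ell$ of its copies are picked. The number picked is a sum of independent indicators with mean at most $\ell$. So this has probability at most $\ell^{4\ell}/(4\ell)!\le\exp(-\ell)$.

Each event depends on at most $M\ell$ boxes, and each box affects at most $M(d+1)$ events. Thus each event shares a box with at most $\Delta=M^2(d+1)\ell$ events, itself included.

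By the theorem of Moser and Tardos (2010), if every bad event has probability at most $\exp(-1)/\Delta$, then an outcome avoiding all of them exists and can be found in expected polynomial time. Our choice of $\ell$ ensures this condition. Fix such an outcome.

For a large agent, a picked copy in a full group has $a_i$-value at least that of every copy in the next group. The first group has total value at most $M\ell$. The picked copies therefore have total value at least $(3M\ell-M\ell)/(M\ell)=2$. Each review is picked at most twice, so $a_i(\Gamma)\ge1$.

For a reviewer $j$, counting groups gives
$$|\Gamma\cap E_j|\le4\ell\Big(\frac{Mz(E_j)+2}{M\ell}+1\Big)\le4z(E_j)+4\ell+4.$$

Finally, apply Lemma 2 to $z$ with all vectors $a_i$ replaced by zero. This gives a tidy assignment $X^0$ with loads at most $(K+1)c_j$. For each paper $q$, take $F_q$ and its at most $k-|F_q|$ reviews in $\Gamma$, and complete them to $k$ reviews using $X^0$.

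The resulting assignment $X$ is tidy and satisfies (3). An agent with $c_j=0$ writes no reviews. Any other agent writes at most $5(K+1)c_j+4\ell+4\le7(K+1)c_j$, since $K\ge3\ell+1$. ∎

## B Proof of Lemma 2

Start with $y=z$. Let $F$ be the current set of edges with $0<y_e<1$. Edges outside $F$ are never changed again. Call the following objects *active*:

- a protected vertex $v$ that meets $F$ and has $y(v)\in\mathbb Z$;
- an unprotected vertex $v$ with $\sum_{e\in F,\,e\ni v}(1-y_e)\ge2$;
- a vector $a_i$ with $y(F\cap\operatorname{supp}a_i)>2d$.

We claim that if $F\ne\emptyset$, some nonzero direction supported on $F$ preserves $y(v)$ for all active vertices and $a_i\cdot y$ for all active vectors.

Give each edge $e\in F$ one token. It passes $1/2$ to each protected endpoint. If its right endpoint is unprotected, it passes $(1-y_e)/2$ to that endpoint and $y_e/(2d)$ to each $a_i$ whose support contains it. No edge passes on more than one token.

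An active protected vertex meets at least two edges of $F$. So every active vertex receives at least one token, and every active vector receives more than one. Hence there are at most $|F|$ active objects.

If there are fewer than $|F|$, the claim follows. If there are exactly $|F|$, then no vector is active, and every edge passes its whole token to active vertices. This forces both endpoints of every edge in $F$ to be protected and active. The equations on the left side then have the same sum as those on the right side. So the equations are linearly dependent, and the claim follows again.

Move in this direction until an edge becomes integral or the degree of an inactive protected vertex becomes an integer. Repeat until $F=\emptyset$. The number of steps is at most the number of edges plus the number of vertices.

The degree of a protected vertex never changes after reaching an integer, which gives (i). When an unprotected vertex $v$ is first inactive, it still has $y(v)=z(v)$, and its degree can subsequently rise by less than $2$. This gives (ii). When $a_i$ is first inactive, it still has $a_i\cdot y=a_i\cdot z$, and this value can subsequently fall by at most $2d\max_ea_i(e)$. This gives (iii). ∎
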